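\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ez}{\mathrel{\mathsf E_0}}
\newcommand{\Eo}{\mathrel{\mathsf E_1}}
\newcommand{\rE}{\mathrel{\mathsf E}}
\newcommand{\rF}{\mathrel{\mathsf F}}
\newcommand{\addM}{\operatorname{add}(\mathcal M)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\om}{\omega}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\vi}{\approx_{\mathrm{VI}}}

\begin{document}

\title{The optimal size of classifying invariants for $\mathsf E_1$}
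\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that $\Eo$ has a generically absolute classification by sequences of $\Ez$-classes of length $\addM$, and none by invariants of smaller hereditary cardinality. The same holds for every countable union of smooth Borel equivalence relations that is not essentially countable, in particular for virtual isomorphism of finitely generated groups. We also find how much well-ordered and dependent choice holds in the tail models of Cohen and random reals. This answers several questions of Shani.
\end{abstract}

By a \emph{matrix} we mean a point $x\in2^{\om\times\om}$. Its $n$th \emph{column} is the real $x(n,\cdot)\in2^\om$. Two equivalence relations on matrices will be central:
\[
\begin{array}{rcl}
x\Ez y&\text{iff}&x\text{ and }y\text{ differ in finitely many entries};\\[0.6ex]
x\Eo y&\text{iff}&x\text{ and }y\text{ differ in finitely many columns}.
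\end{array}
\]
We use $\Ez$ on $2^\om$ as well, and $[x]$ always denotes the $\Ez$-class of $x$.

By a theorem of Kechris and Louveau \cite{KL}, $\Eo$ is not Borel reducible to any orbit equivalence relation of a Polish group action. In particular, countable structures cannot serve as its complete invariants. Shani \cite{Sh} found that certain uncountable objects can, in the following sense.

Let $\rE$ be an analytic equivalence relation on a Polish space, and let $V$ be the universe. A \emph{generically absolute classification} of $\rE$, or a \emph{generic classification} for short, is given by a formula $\psi(x,A,b)$ with a set parameter $b\in V$. The formula is read as $c(x)=A$, and it has to satisfy three conditions:
\begin{itemize}
\item[(C1)] if $\psi(x,A,b)$ holds in a model of ZF, then it holds in every ZF extension of that model;
\item[(C2)] in every ZF extension of $V$, the formula defines a total map $c$ such that $x\rE y\Longrightarrow c(x)=c(y)$;
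\item[(C3)] in $V$, and in every extension of $V$ by one Cohen real, $x\rE y\Longleftrightarrow c(x)=c(y)$.
\end{itemize}
Models are transitive throughout. Generic classifications pull back along Borel reductions \cite[Remark 1.6]{Sh}.

Shani proved that $\Eo$ is generically classified by sequences of $\Ez$-classes of length $\bb$, the bounding number. He also proved that no length below $\addM$, the additivity of the meager ideal, is sufficient. It is consistent that $\addM<\bb$, and he asked for the least possible length \cite[Question 1.11]{Sh}. Our main result gives the answer. It also extends the lower bound to invariants of every kind.

\begin{theorem}\label{main}
The relation $\Eo$ has a generic classification by sequences of $\Ez$-classes of length $\addM$. Conversely, if $c$ is any generic classification of $\Eo$ and $x$ is a Cohen generic matrix over $V$, then $c(x)$ has hereditary cardinality at least $\addM^V$ in $V[x]$.
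\end{theorem}

The same cardinal governs a wider class. An equivalence relation on a Polish space is \emph{$\sigma$-smooth} if it is a union of countably many smooth Borel equivalence relations. The union need not be increasing. De Rancourt and Miller \cite{dRM} proved that such a relation is either essentially countable or admits a continuous embedding of $\Eo$. We find the invariants in both cases.

\begin{theorem}\label{sigma}
Let $\rE$ be $\sigma$-smooth. Then \textbf{either} $\rE$ is essentially countable, and it is generically classified by single $\Ez$-classes, \textbf{or} ${\Eo}\le_{\mathrm B}{\rE}$, and $\rE$ is generically classified by sequences of $\Ez$-classes of length $\addM$. In the second case every generic classification of $\rE$ takes, in the Cohen extension, a value of hereditary cardinality at least $\addM^V$.
\end{theorem}

Virtual isomorphism of finitely generated groups falls under the second case (Corollary~\ref{groups}). Its optimal invariants were asked for in \cite[Question 1.12]{Sh}. That paper classifies it by countable sets of $\bb$-sequences of $\Ez$-classes.

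The lower bound depends on a choiceless model. For a matrix $x$, let $x_n$ be the result of replacing the first $n$ columns by zeros. If $x$ is Cohen generic or random over $V$, then its \emph{tail model} is
\[
M=\bigcap\nolimits_n V[x_n].
\]
Such models come from \cite{KSZ,LZ}, and they satisfy ZF \cite[4.2.9]{LZ}. They also satisfy DC; see \cite{Sh} and the supplement to \cite{LZ}. In the Cohen case, Shani showed that choice for $\bb$-sequences of $\Ez$-classes fails in $M$, and he noted that $\bb^M=\addM^V$. More recently Zapletal \cite{Z} showed that in intersection models of this kind every set injects into the product of an ordinal and the set of $\Ez$-classes.

Shani asked which other forms of choice hold in the Cohen case, and in particular whether $\mathrm{DC}_\kappa$ holds for uncountable $\kappa<\addM^V$. He also asked for a description of the model and of its reals in the random case \cite[Questions 1.15 and 1.16]{Sh}. For $f\in\om^\om$ define a matrix $x*f$ by
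\[
(x*f)(n,m)=x(n,m)\ \text{ if }m<f(n),\qquad (x*f)(n,m)=0\ \text{ otherwise}.
\]
Let $\mathrm{AC}_\kappa$ be the axiom of choice for families indexed by $\kappa$.

\begin{theorem}\label{tail}
Let $M$ be the tail model of $x$. Put $\beta=\addM^V$ if $x$ is Cohen generic, and $\beta=\bb^V$ if $x$ is random.
\begin{itemize}
\item[\rm(i)] $\mathrm{AC}_\kappa$ holds in $M$ if and only if $\kappa<\beta$.
\item[\rm(ii)] $\mathrm{DC}_{\om_1}$ fails in $M$. Hence so does $\mathrm{DC}_\kappa$ for every uncountable $\kappa$.
\item[\rm(iii)] If $x$ is random, then a real belongs to $M$ if and only if it belongs to $V[x*f]$ for some $f\in\om^\om\cap V$.
\end{itemize}
\end{theorem}

The classification of $\Eo$ is constructed in Sections~\ref{s:find} and~\ref{s:inv}. Shani's invariants are the classes $[x*f]$, where $f$ runs over an unbounded family in $V$. We use instead an unbounded family computed from the tail of $x$ itself, and such a family can be smaller. Sections~\ref{s:cohen} through~\ref{s:dc} prove a covering property of $M$ and derive from it the lower bound and Theorem~\ref{tail}. Theorem~\ref{sigma} and its application occupy Sections~\ref{s:gh} through~\ref{s:vi}.

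Our parameter $b$ includes a well-ordering of the reals of $V$, as the definition permits. Section~\ref{s:borel} shows that this freedom matters. It is consistent that no $\addM$ many \emph{Borel} invariants with values in the $\Ez$-classes separate the $\Eo$-classes.

\subsection{Preliminaries: unbounded families and Cohen extensions}\label{s:pre}

Elements of $V$ are called \emph{ground}. Ground Borel sets and maps are reinterpreted in extensions by their codes. We put $\lambda=\addM^V$ and $\cc=(2^{\aleph_0})^V$. Boundedness in $\om^\om$ refers to eventual domination.

A countable union of bounded families is bounded, and so is a pointwise bounded family. This gives the following observation.
\begin{itemize}
\item[(U)] Suppose that an unbounded family of nondecreasing functions is covered by countably many subfamilies. Then one of them, say $H$, satisfies $\sup_{f\in H}f(m)=\om$ for all large $m$.
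\end{itemize}

\begin{lemma}[{\cite[Section 2]{Sh}}]\label{sep}
If $x\Eo y$, then $x*f\Ez y*f$ for all $f\in\om^\om$. Conversely, let $H$ be an unbounded family of nondecreasing functions. If $x*f\Ez y*f$ for all $f\in H$, then $x\Eo y$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, let $H_n$ consist of those $f\in H$ for which $x*f$ and $y*f$ agree in all columns $\ge n$. Apply (U) to the sets $H_n$.
\end{proof}

Let $z$ be a Cohen real over $V$. We use the following facts, for which see \cite{BJ,J}.
\begin{itemize}
\item[(F1)] If $V\subseteq W\subseteq V[z]$ and $W$ is a model of ZFC, then each of the two extensions is either trivial or an extension by one Cohen real. Two successive Cohen extensions form a single one.
\item[(F2)] Every unbounded family in $V$ remains unbounded in $V[z]$.
\item[(F3)] If $w\in V[z]$ is a real, then every real of $V[w]$ has the form $\varphi(w)$ for a ground Borel map $\varphi$. The same is true in random extensions.
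\item[(F4)] (Cicho\'n and Pawlikowski \cite{CP}.) $\bb^{V[z]}=\lambda$.
\end{itemize}
In a random extension every function in $\om^\om$ is dominated by a ground one, and $\bb$ keeps its value. So in both cases of Theorem~\ref{tail} we have $\beta=\bb^{V[x]}$.

Finally, fix a ground list $\seq{r_\xi:\xi<\cc}$ of pairwise $\Ez$-inequivalent reals. An ordinal $\xi<\cc$ that occurs as a term of an invariant stands for the class $[r_\xi]$. Finite invariants are padded to length $\lambda$ by $[r_0]$. A $\lambda$-sequence preceded by finitely many terms is again a $\lambda$-sequence.

\subsection{Upper bound: finding a Cohen real in the tail}\label{s:find}

In $V$, enumerate as $\seq{f_\xi,\varphi_\xi}$, $\xi<\cc$, all pairs that consist of a function in $\om^\om$ and a code for a Borel map $2^{\om\times\om}\to2^\om$.

\begin{definition}
An ordinal $\xi<\cc$ \emph{fits} a matrix $x$ if $\varphi_\xi(w)$ is a Cohen real over $V$ for some $w\in[x*f_\xi]$.
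\end{definition}

This condition depends only on the $\Eo$-class of $x$. It is absolute, provided that the parameter contains the enumeration and the set of all ground dense subsets of $2^{<\om}$.

\begin{lemma}\label{fit}
Let $z$ be a Cohen real over $V$, and let $x\in V[z]$ be a matrix. Then either $x$ is $\Eo$-equivalent to a ground matrix, or some $\xi$ fits $x$.
\end{lemma}
\begin{proof}
Suppose first that $x*f\in V$ for every ground $f$. Let $\dot x$ be a name for $x$. For a condition $p$, let $H_p\in V$ be the set of all nondecreasing $f$ such that $p$ decides every value $\dot x(n,m)$ with $m<f(n)$. The sets $H_p$ with $p\subset z$ cover the family of ground nondecreasing functions, which is unbounded in $V[z]$. By (U), some $p\subset z$ decides all entries in all but finitely many columns of $\dot x$. So $x$ is $\Eo$-equivalent to a ground matrix.

Otherwise $w=x*f\notin V$ for some ground $f$. By (F1), the model $V[w]$ contains a Cohen real over $V$. By (F3), this real is $\varphi(w)$ for a ground Borel map $\varphi$. The index of the pair $\seq{f,\varphi}$ fits $x$.
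\end{proof}

\subsection{Upper bound: the invariants}\label{s:inv}

By (F4), there is a name forced by every Cohen condition to be an unbounded family indexed by $\lambda$. Reading its terms by Borel maps, we get a ground sequence of Borel maps $g_\alpha:2^\om\to\om^\om$, $\alpha<\lambda$, such that
\begin{equation}\label{unb}
\{g_\alpha(z):\alpha<\lambda\}\text{ is unbounded in $V[z]$ for every Cohen real $z$ over $V$.}
\end{equation}
We now make these maps insensitive to finite changes. For $\xi<\cc$, $\alpha<\lambda$ and a matrix $w$, put
\[
G^{\xi w}_\alpha(n)=\max\{g_\alpha(\varphi_\xi(w'))(k):k\le n\text{ and }w'=w\text{ outside }n\times n\}.
\]
The maximum is taken over a finite set, and $G^{\xi w}_\alpha$ is nondecreasing. If $w'\Ez w$, then for all large $n$ we have
\begin{equation}\label{G}
G^{\xi w}_\alpha(n)=G^{\xi w'}_\alpha(n)\ge g_\alpha(\varphi_\xi(w'))(n).
\end{equation}

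Let $\seq{u_\xi:\xi<\cc}$ be a ground list of all ground matrices. In any extension of $V$, define $c(x)$ by cases.
\begin{description}
\item[Case 1:] some $\xi$ fits $x$. Take the least such $\xi$, let $w=x*f_\xi$, and put
\[
c(x)=\seq{1,\xi,[w]}^\frown\seq{\,[x*G^{\xi w}_\alpha]:\alpha<\lambda\,}.
\]
\item[Case 2:] no $\xi$ fits $x$, but $x\Eo u_\xi$ for some $\xi$. Put $c(x)=\seq{2,\xi}$ for the least such $\xi$.
\item[Case 3:] neither of the above. Put $c(x)=\seq3$.
\end{description}

\begin{lemma}\label{upper}
The map $c$ is a generic classification of $\Eo$.
\end{lemma}
\begin{proof}
Let the parameter contain all the ground lists used above. Every clause of the definition is absolute, so (C1) holds and $c$ is total in every extension.

To check (C2), let $x\Eo y$. The two matrices fall under the same case, with the same $\xi$ if there is one. In Case~1, the matrices $w=x*f_\xi$ and $w'=y*f_\xi$ are $\Ez$-equivalent. By \eqref{G}, $G^{\xi w}_\alpha$ and $G^{\xi w'}_\alpha$ are eventually equal. Hence $x*G^{\xi w}_\alpha\Ez y*G^{\xi w'}_\alpha$ for every $\alpha$, and $c(x)=c(y)$.

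To check (C3), it suffices by (C1) to consider a Cohen extension $V[z]$. Let $x,y\in V[z]$ and $c(x)=c(y)$. Case~3 does not occur, by Lemma~\ref{fit}. In Case~2 both matrices are $\Eo$-equivalent to the same $u_\xi$.

In Case~1 they have the same $\xi$ and the same class $[w]$. Therefore \eqref{G} yields
\[
x*G^{\xi w}_\alpha\Ez y*G^{\xi w}_\alpha\qquad\text{for all }\alpha<\lambda.
\]
There is $w'\in[w]$ such that $z'=\varphi_\xi(w')$ is a Cohen real over $V$. The family $\{g_\alpha(z'):\alpha<\lambda\}$ is unbounded in $V[z']$ by \eqref{unb}, and hence in $V[z]$ by (F1) and (F2). By \eqref{G}, the functions $G^{\xi w}_\alpha$ also form an unbounded family in $V[z]$. Lemma~\ref{sep} gives $x\Eo y$.
\end{proof}

This proves the first half of Theorem~\ref{main}.

\subsection{Tail models: covering in the Cohen case}\label{s:cohen}

From here to the end of Section~\ref{s:dc}, $x$ is a Cohen generic or random matrix over $V$, and $M$ is its tail model. An \emph{$n$-name} is a name for the part of the forcing that adds the columns $\ge n$. We also regard it as a name for the whole forcing. The value of an $n$-name $\sigma$ is denoted by $\sigma[x_n]$.

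The following property of $M$ lies behind both the lower bound and $\mathrm{AC}_\kappa$.

\begin{proposition}\label{cover}
Suppose that $\kappa<\beta$, that $a=\seq{a_\alpha:\alpha<\kappa}\in V[x]$, and that $a_\alpha\in M$ for every $\alpha$. Then some set in $M$ is well-orderable in $M$ and contains all the $a_\alpha$.
\end{proposition}

In this section $x$ is Cohen generic, and conditions are finite partial functions from $\om\times\om$ to $2$. We treat countable families first.

\begin{lemma}\label{ctble}
If $\seq{d_i:i<\om}\in V[x]$ and every $d_i$ belongs to $M$, then some set that is countable in $M$ contains all the $d_i$.
\end{lemma}
\begin{proof}
By the countable chain condition, there is a ground array of $n$-names $\sigma_{nk}$, where $n,k<\om$, with the following property. For all $i$ and $n$ there is $k=k_i(n)$ such that $d_i=\sigma_{nk}[x_n]$. One function in $V[x]$ eventually dominates all the $k_i$. So (F2) gives a ground function $h$ such that, for each $i$, we have $k_i(n)\le h(n)$ for some $n$.

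Take a rank initial segment $Z$ of $M$ that contains all the $d_i$. For $n<\om$ and $k\le h(n)$, let $e(n,k)=\sigma_{nk}[x_n]$ if this set belongs to $Z$, and let $e(n,k)=\varnothing$ otherwise. Every $d_i$ is a value of $e$.

Fix $m$. The restriction of $e$ to the pairs with $n\ge m$ is defined in $V[x_m]$ from $x_m$ and $Z$. The rest of $e$ is a finite function with values in $M$. Hence $e\in V[x_m]$. As $m$ was arbitrary, $e\in M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}, Cohen case]
Let $\dot a$ be a name for $a$. In $V$, for $n<\om$ and a condition $p$, put
\[
D_{np}=\{\alpha<\kappa:p\Vdash\dot a_\alpha=\sigma\text{ for some $n$-name }\sigma\}.
\]
For each $\alpha\in D_{np}$ choose such a name $\sigma_{\alpha np}$. Note that $D_{np}$ grows as $p$ is extended.

Since $a_\alpha\in V[x_n]$, there is a least $k=k_\alpha(n)$ such that $\alpha\in D_{n,\,x\res(k\times k)}$. As $\kappa<\bb^{V[x]}$, some $g\in V[x]$ eventually dominates all the functions $k_\alpha$. Therefore $\kappa$ is the union of the sets
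\[
S_j=\{\alpha<\kappa:\forall n\ \ k_\alpha(n)\le\max\{g(n),j\}\},\qquad j<\om.
\]
Each $S_j$ is a union of countably many ground sets, namely of the sets $\{\alpha:p\Vdash\alpha\in\dot S_j\}$ with $p\subset x$, where $\dot S_j$ is a name for $S_j$.

Let $T\subseteq S_j$ be a ground set. We claim that $a\res T\in M$. Given $n$, let $k=\max\{g(n),j\}$ and $q=x\res(k\times k)$. Then $T\subseteq D_{nq}$, so that
\[
a\res T=\seq{\sigma_{\alpha nq}[x_n]:\alpha\in T}\in V[x_n].
\]
This proves the claim.

Thus, in $V[x]$, the sequence $a$ is a union of countably many functions that belong to $M$. By Lemma~\ref{ctble}, all of them occur in a sequence $\seq{e_i:i<\om}\in M$. Consider the set of all values $e_i(\alpha)$, where $\alpha<\kappa$ and $e_i$ is a function defined at $\alpha$. It is well-orderable in $M$ and contains every $a_\alpha$.
\end{proof}

\subsection{Tail models: covering in the random case}\label{s:random}

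Now $x$ is random with respect to the product measure $\mu$. The ground sets $T$ of the last proof are no longer available. Instead we follow the indices of the successive names for an element of $M$.

\begin{lemma}\label{index}
Let $\seq{\sigma_{nk}:n,k<\om}$ be a ground array in which $\sigma_{nk}$ is an $n$-name. Suppose that for every $n$ the set $d$ is equal to $\sigma_{nk}[x_n]$ for some $k$, and let $K(n)$ be the least such $k$. Then $K$ and $d\cap\om$ belong to $V[x*f]$ for some ground $f$.
\end{lemma}
\begin{proof}
For all $n$ and $k$, consider the integer that codes the following two items:
\begin{itemize}
\item the least $l$ with $\sigma_{n+1,l}[x_{n+1}]=\sigma_{nk}[x_n]$, or $0$ if there is no such $l$;
\item the truth value of $n\in\sigma_{nk}[x_n]$.
\end{itemize}
This integer has a canonical $n$-name. So there is a ground array of Borel maps $T_{nk}:2^{\om\times\om}\to\om$ such that $T_{nk}$ depends only on the columns $\ge n$ and $T_{nk}(x)$ is the integer in question. In particular, $T_{n,K(n)}(x)$ codes $K(n+1)$ and tells whether $n\in d$.

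Take a ground function $h$ with $K(n)\le h(n)$ for all $n$. In $V$, for all $n$ and all $k\le h(n)$, choose a map $T'_{nk}$ that depends on finitely many entries, all in columns $\ge n$, and satisfies $\mu(T_{nk}\ne T'_{nk})<2^{-n-k}$.

Each column contains only finitely many of the entries used by all these maps. So there is a ground $f$ such that $T'_{nk}(x)=T'_{nk}(x*f)$ whenever $k\le h(n)$. By the Borel--Cantelli lemma,
\[
T_{n,K(n)}(x)=T'_{n,K(n)}(x*f)\qquad\text{for all large }n.
\]
Apart from finitely many values, $K$ and $d\cap\om$ are therefore obtained by a recursion in $V[x*f]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}\,{\rm(iii)}]
If $f$ is ground, then $x*f$ differs finitely from $x_n*f$ for every $n$. Hence $V[x*f]\subseteq M$. Conversely, if $d\subseteq\om$ belongs to $M$, then the countable chain condition provides an array as in Lemma~\ref{index}.
\end{proof}

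\begin{proof}[Proof of Proposition~\ref{cover}, random case]
By the countable chain condition, there is a ground array $\seq{\sigma^\alpha_{nk}:\alpha<\kappa,\ n,k<\om}$ whose $\alpha$th slice satisfies the hypothesis of Lemma~\ref{index} for $d=a_\alpha$. Let $K_\alpha$ be the corresponding sequence of indices. In $V[x]$, choose ground functions $f_\alpha$ with $K_\alpha\in V[x*f_\alpha]$.

As $\kappa<\bb^{V[x]}$, the functions $f_\alpha$ are eventually dominated by one function $g$, which we may take to be ground. Then every $K_\alpha$ belongs to the ZFC model $V[x*g]\subseteq M$.

In that model, enumerate $\om^\om$ as $\seq{L_\xi:\xi<\theta}$. Let $e(\alpha,\xi)$ be the eventual value of the sequence
\[
\sigma^\alpha_{n,L_\xi(n)}[x_n],\qquad n<\om,
\]
if this sequence is eventually constant. Otherwise let $e(\alpha,\xi)=\varnothing$. For every $m$, the function $e$ can be defined in $V[x_m]$, because only the terms with $n\ge m$ matter. So $e\in M$. Its range is well-orderable in $M$, and $a_\alpha=e(\alpha,\xi)$ whenever $L_\xi=K_\alpha$.
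\end{proof}

\subsection{The lower bound and well-ordered choice}\label{s:low}

The next lemma uses the mutual genericity argument familiar from \cite{KSZ,LZ}.

\begin{lemma}\label{nowo}
Let $x$ be Cohen generic, let $c$ be any generic classification of $\Eo$, and let $A=c(x)$. Then $A\in M$, but the transitive closure of $\{A\}$ is not well-orderable in $M$.
\end{lemma}
\begin{proof}
By (C1) and (C2), $A$ is the value $c(x_n)$ as computed in $V[x_n]$. Hence $A\in M$.

Suppose that the transitive closure is well-orderable in $M$. Then $A$ is coded by a set of ordinals $s\in M$. So $A$ belongs to the ZFC model $W=V[s]\subseteq M$. By (F1), $V[x]=W[G]$, where $G$ is generic over $W$ for a forcing $Q$ that is Cohen or trivial. Take a $Q$-name $\dot x\in W$ for $x$, and a condition $q\in G$ which forces that $\dot x$ is a matrix with $c(\dot x)=A$.

Let $G'\ni q$ be $Q$-generic over $V[x]$, and put $y=\dot x[G']$. The model $V[x][G']$ is a Cohen extension of $V$, and $c(y)=A=c(x)$ holds there by (C1). So $x_n=y_n$ for some $n$, by (C3). Since $G$ and $G'$ are mutually generic,
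\[
x_n\in W[G]\cap W[G']=W\subseteq V[x_{n+1}].
\]
But the $n$th column of $x$ is Cohen generic over $V[x_{n+1}]$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that the transitive closure of $\{c(x)\}$ has cardinality less than $\lambda$ in $V[x]$. It belongs to $M$, so it is well-orderable in $M$ by Proposition~\ref{cover}. This contradicts Lemma~\ref{nowo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}\,{\rm(i)}]
Let $\kappa<\beta$, and let $\seq{B_\alpha:\alpha<\kappa}\in M$ be a sequence of nonempty sets. Choose $a_\alpha\in B_\alpha$ in $V[x]$. By Proposition~\ref{cover}, $M$ contains a well-ordered set that meets every $B_\alpha$. Taking least elements gives a choice function in $M$.

It remains to find in $M$ a $\beta$-sequence of $\Ez$-classes that has no choice function in $M$. In the Cohen case take $c(x)$, where $c$ is the classification of Section~\ref{s:inv}. A choice function in $M$ would yield a well-ordering of the transitive closure of $\{c(x)\}$ in $M$, against Lemma~\ref{nowo}.

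In the random case, take a ground unbounded family $\{f_\alpha:\alpha<\beta\}$ of nondecreasing functions. The sequence $\seq{[x*f_\alpha]:\alpha<\beta}$ can be computed from any $x_n$, so it belongs to $M$. Suppose that a condition $q$ of measure $\varepsilon>0$ forces that $\dot s$ is a choice function for it in $M$. We argue in $V$.

For each $\alpha$ there is $n_\alpha$ such that the event
\[
q\ \wedge\ \|\,\dot s(\alpha)\text{ and }\dot x*f_\alpha\text{ agree in all columns}\ge n_\alpha\,\|
\]
has measure greater than $\varepsilon/2$. By (U), there are $n\le m$ such that the numbers $f_\alpha(m)$ with $n_\alpha=n$ are unbounded.

Since $q\Vdash\dot s\in V[\dot x_{m+1}]$, there are finitely many $(m+1)$-names $\sigma_1,\dots,\sigma_l$ such that the part of $q$ on which $\dot s$ differs from all of them has measure less than $\varepsilon/4$. The $m$th column is independent of the later columns. So the event that $\sigma_i(\alpha)$ is a matrix agreeing with $\dot x$ on $\{m\}\times f_\alpha(m)$ has measure at most $2^{-f_\alpha(m)}$. It follows that
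\[
\varepsilon/2<\varepsilon/4+l\cdot2^{-f_\alpha(m)}\qquad\text{whenever }n_\alpha=n.
\]
This is impossible, by the choice of $n$ and $m$.
\end{proof}

\subsection{Tail models: long dependent choice}\label{s:dc}

Let $\mathbb B$ be the Cohen algebra or the measure algebra, as the case may be.

\begin{lemma}\label{chain}
Every increasing sequence $\seq{\mathbb B_\alpha:\alpha<\om_1}$ of complete subalgebras of $\mathbb B$ is eventually constant.
\end{lemma}
\begin{proof}
In the measure algebra, the $\mathbb B_\alpha$ are closed subsets of a separable metric space. Their union has a countable dense subset, which lies in one of them.

In the Cohen algebra, let $p$ range over a countable dense set, and let $p_\alpha$ be the least element of $\mathbb B_\alpha$ above $p$. The elements $p_\alpha$ do not increase with $\alpha$. By the countable chain condition they are constant from some point on, simultaneously for all $p$. Every element $u$ of $\mathbb B_\alpha$ is the supremum of $\{p_\alpha:p\le u\}$, and the claim follows.
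\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}\,{\rm(ii)}]
Work in $M$. For a sequence $s$ of reals of countable length, let $R(s)$ be the set of all reals $\varphi(s\circ e)$, where $e:\om\to\operatorname{dom}s$ is a ground function and $\varphi:(2^\om)^\om\to2^\om$ is a ground Borel map. The set $R(s)$ is well-orderable. The set of all reals is not, since some sequence of $\Ez$-classes has no choice function. So $\mathrm{DC}_{\om_1}$ would give a sequence $s:\om_1\to2^\om$ such that
\[
s(\alpha)\notin R(s\res\alpha)\qquad\text{for all }\alpha<\om_1.
\]

We show that not even $V[x]$ contains such a sequence. Let $\dot s$ be a name for an $\om_1$-sequence of reals, with value $s$. Let $\mathbb B_\alpha$ be the complete subalgebra generated by the Boolean values $\|\dot s(\gamma)(n)=1\|$, where $\gamma<\alpha$ and $n<\om$. By Lemma~\ref{chain}, $\mathbb B_{\alpha+1}=\mathbb B_\alpha$ for some infinite $\alpha$.

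By the countable chain condition, $\mathbb B_\alpha$ is already generated by those values as a $\sigma$-algebra. So each $\|\dot s(\alpha)(n)=1\|$ is a Borel combination of them. This means that $s(\alpha)=\varphi(s\circ e)$ for a ground Borel map $\varphi$ and a ground enumeration $e$ of $\alpha$. Thus $s(\alpha)\in R(s\res\alpha)$.
\end{proof}

\subsection{Unions of smooth relations: common $\Delta^1_1$ points}\label{s:gh}

We turn to Theorem~\ref{sigma}. The plan is to cover the Cohen extension by ground-indexed invariant pieces, each of which reduces to $\Eo$.

Let $\rE$ be $\sigma$-smooth. Up to Borel bireducibility, we may assume that its domain is $2^\om$. There are Borel maps $\pi_n:2^\om\to2^\om$ with pairwise disjoint ranges such that
\[
x\rE y\iff\exists n\ \big(\pi_n(x)=\pi_n(y)\big).
\]
We assume that the $\pi_n$ are uniformly $\Delta^1_1$. In general one relativizes everything to a ground real.

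For $a\in2^\om$, put $X_a=\{x:\exists n\ (\pi_n(x)=a)\}$. Each nonempty $X_a$ lies in a single $\rE$-class. Define
\[
R=\{a:X_a\ne\varnothing\},\qquad a\sim a'\iff\exists x\in X_a\ \exists y\in X_{a'}\ (x\rE y).
\]
Then $\sim$ is a $\Sigma^1_1$ equivalence relation on $R$, and $\vartheta=\pi_0$ reduces $\rE$ to $\sim$. For $a\in R$, consider the countable set
\[
S(a)=\{d\in\Delta^1_1(a):d\sim a\}.
\]

\begin{lemma}\label{S}
The following hold for all $a,a'\in R$.
\begin{itemize}
\item[\rm(S1)] $a\in S(a)$, and $d\sim a$ for every $d\in S(a)$.
\item[\rm(S2)] If $d\in S(a)$, then $S(d)\subseteq S(a)$.
\item[\rm(S3)] If $a\sim a'$, then $S(a)\cap S(a')\ne\varnothing$.
\end{itemize}
\end{lemma}
\begin{proof}
Only (S3) needs an argument. Let $\tau_a$ be the Gandy--Harrington topology relative to $a$, which is generated by the $\Sigma^1_1(a)$ sets. It is a Choquet topology \cite{HKL}. Hence $\tau_a\times\tau_{a'}$ is Choquet too, and in particular Baire.

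Each $\pi_n$ is continuous from $\tau_a$, and from $\tau_{a'}$, to the usual topology. So the nonempty open set $X_a\times X_{a'}$ is covered by the closed sets
\[
\{\seq{x,y}:\pi_n(x)=\pi_n(y)\},\qquad n<\om.
\]
One of them includes a nonempty box $A\times A'$, where $A\subseteq X_a$ is $\Sigma^1_1(a)$ and $A'\subseteq X_{a'}$ is $\Sigma^1_1(a')$. The corresponding map $\pi_n$ then takes one and the same value $d$ on all of $A$ and $A'$.

The singleton $\{d\}=\pi_n[A]$ is $\Sigma^1_1(a)$, so $d\in\Delta^1_1(a)$. Likewise $d\in\Delta^1_1(a')$. Finally, $A\subseteq X_d\cap X_a$, so $d\sim a\sim a'$.
\end{proof}

Use the standard $\Pi^1_1$ partial enumeration of the $\Delta^1_1(a)$ reals by integers. Let $\gamma_e(a)$ be the $e$th real in this enumeration if that real is defined and belongs to $S(a)$. Otherwise let $\gamma_e(a)=a$. Thus
\[
S(a)=\{\gamma_e(a):e<\om\}.
\]

By Mostowski's absoluteness theorem, $R$, $\sim$ and the maps $\gamma_e$ are absolute for transitive models of enough set theory. Lemma~\ref{S} remains true in every ZF extension of $V$. Indeed, our assumptions on the $\pi_n$ are $\Pi^1_1$, and each instance of the lemma can be checked in the ZFC model $L[a,a']$.

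\begin{remark}\label{cber}
Suppose that $\rF$ is a countable Borel equivalence relation. Let $\sim$ be $\rF$, let $\vartheta$ be the identity, and let $S(a)$ be the $\rF$-class of $a$. Then (S1)--(S3) hold again. By the Luzin--Novikov theorem, the maps $\gamma_e$ enumerating $S(a)$ can now be taken Borel. Lemmas~\ref{piece} and~\ref{all} below apply in this setting as well.
\end{remark}

\subsection{Unions of smooth relations: generic merging}\label{s:merge}

The argument of this section adapts the proof of generic hyperfiniteness by means of a generic parameter; see \cite[Theorem 12.1]{KM}.

Let $\Gamma$ be the countable set of triples $\seq{U,e,e'}$, where $U\subseteq2^\om$ is clopen and $e,e'<\om$. Such a triple acts on $R$ as $\gamma_e$ on $U$ and as $\gamma_{e'}$ outside $U$. For a finite or infinite sequence $t$ of elements of $\Gamma$, and for $a\in R$, define
\[
a^t_0=a,\qquad a^t_{k+1}=t(k)(a^t_k).
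\]
All these points belong to $S(a)$, by (S2).

Say that $t$ \emph{merges} $a$ and $a'$ if $a^t_k=(a')^t_k$ for some $k$. The equality then persists for all larger $k$. So being merged by $t$ is an equivalence relation, and it is included in $\sim$.

\begin{definition}
Let $t\in\Gamma^\om$. A point $a\in R$ is \emph{$t$-good} if $t$ merges $a$ with every element of $S(a)$. Let $B_t$ be the set of all $x$ such that $S(\vartheta(x))$ contains a $t$-good point. For $x\in B_t$, let $d=\gamma_e(\vartheta(x))$, where $e$ is least such that this point is $t$-good. Let $h_t(x)$ be the matrix whose $k$th column is $d^t_k$.
\end{definition}

\begin{lemma}\label{piece}
In every ZF extension of $V$, the set $B_t$ is $\rE$-invariant, and
\[
x\rE y\iff h_t(x)\Eo h_t(y)\qquad\text{for all }x,y\in B_t.
\]
\end{lemma}
\begin{proof}
If $d$ is $t$-good, then so is every element of $S(d)$, by (S2). Let $d\in S(\vartheta(x))$ be $t$-good, and let $y\rE x$. By (S3), $S(d)$ meets $S(\vartheta(y))$. Hence $y\in B_t$.

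Now let $x,y\in B_t$, and let $d,d'$ be the good points used to define $h_t(x)$ and $h_t(y)$. If $x\rE y$, then $S(d)$ and $S(d')$ have a common element, which $t$ merges with both $d$ and $d'$. So $h_t(x)\Eo h_t(y)$. Conversely, if $h_t(x)\Eo h_t(y)$, then $t$ merges $d$ and $d'$. Hence $d\sim d'$, and $x\rE y$.
\end{proof}

\begin{lemma}\label{all}
If $z$ is a Cohen real over $V$, then every real $x\in V[z]$ belongs to $B_t$ for some ground $t\in\Gamma^\om$.
\end{lemma}
\begin{proof}
We first show that, if $a\sim a'$, then the finite sequences that merge $a$ and $a'$ are dense in $\Gamma^{<\om}$. Let $s\in\Gamma^k$, and suppose that the points $d=a^s_k$ and $d'=(a')^s_k$ are distinct. By (S3), there are $e,e'$ with $\gamma_e(d)=\gamma_{e'}(d')$. Take a clopen set $U$ that contains $d$ but not $d'$. Appending $\seq{U,e,e'}$ to $s$ merges $a$ and $a'$.

By (F3), $x=\varphi(z)$ for a ground Borel map $\varphi$. In $V$, take a countable transitive model $N$ of enough of ZFC that contains codes for $\varphi$, $\vartheta$ and the maps $\gamma_e$. Still in $V$, take $t\in\Gamma^\om$ generic over $N$ for the forcing $\Gamma^{<\om}$. The real $z$ is Cohen generic over $N[t]\subseteq V$. By the product theorem, $t$ is generic over $N[z]$.

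The point $a=\vartheta(x)$ belongs to $N[z]$. For each $e$, the dense set of finite sequences that merge $a$ and $\gamma_e(a)$ belongs to $N[z]$ by absoluteness. So $t$ meets all these sets, and $a$ is $t$-good. Thus $x\in B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sigma}]
Let $\seq{t_\xi:\xi<\cc}$ be a ground list of all ground elements of $\Gamma^\om$, and let $c$ be the classification of $\Eo$ from Section~\ref{s:inv}. Put
\[
c'(x)=\seq{1,\xi}^\frown c(h_{t_\xi}(x)),
\]
where $\xi$ is least with $x\in B_{t_\xi}$. If there is no such $\xi$, put $c'(x)=\seq0$.

The definition is absolute, so (C1) holds. Lemmas~\ref{upper} and~\ref{piece} give (C2). Together with Lemma~\ref{all} they give (C3). So every $\sigma$-smooth relation is generically classified by $\lambda$-sequences of $\Ez$-classes.

If ${\Eo}\le_{\mathrm B}{\rE}$, then every generic classification of $\rE$ pulls back to one of $\Eo$. The lower bound then follows from Theorem~\ref{main}.

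Otherwise, by the theorem of de Rancourt and Miller \cite{dRM}, $\rE$ is Borel reducible to a countable Borel equivalence relation $\rF$ on $2^\om$. It suffices to classify $\rF$. In the setting of Remark~\ref{cber}, the sets $B_t$ and the maps $h_t$ are Borel. So the restriction of $\rF$ to $B_t$ is countable and Borel reducible to $\Eo$. By \cite{DJK}, it is Borel reducible to $\Ez$.

In $V$, choose such a reduction $\rho_\xi$ on each $B_{t_\xi}$. It remains a reduction in all extensions, by $\Pi^1_1$ absoluteness. Given $x$, take the least $\xi$ with $x\in B_{t_\xi}$. Assign to $x$ the $\Ez$-class of the real whose even part is $r_\xi$ and whose odd part is $\rho_\xi(x)$. If there is no such $\xi$, assign a fixed class. Conditions (C1)--(C3) follow as before.

The two cases exclude each other, because an $\Ez$-class is hereditarily countable and $\lambda>\om$.
\end{proof}

\subsection{Virtual isomorphism}\label{s:vi}

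Finitely generated groups $G$ and $G'$ are \emph{virtually isomorphic}, written $G\vi G'$, if $H/K\cong H'/K'$ for some finite index subgroups $H\le G$, $H'\le G'$ and some finite normal subgroups $K\trianglelefteq H$, $K'\trianglelefteq H'$. We regard $\vi$ as a relation on the standard Borel space of marked groups. A marking is a generating sequence in which all but finitely many terms are $1$. Thomas \cite{T} proved that ${\Eo}\le_{\mathrm B}{\vi}$.

\begin{corollary}\label{groups}
The relation $\vi$ is generically classified by sequences of $\Ez$-classes of length $\addM$. It is not generically classified by invariants of smaller hereditary cardinality.
\end{corollary}
\begin{proof}
By Theorem~\ref{sigma} and Thomas's result, it suffices to show that $\vi$ is $\sigma$-smooth.

Let $u$ and $v$ be finite lists of group words. For a marked group $G$, let $H$ be the subgroup generated by the values of $u$, and let $K$ be the set of values of $v$. If $H$ has finite index and $K$ is a normal subgroup of $H$, let $g_{uv}(G)$ be $H/K$, marked by $u$. Otherwise let $g_{uv}(G)=G$. The countably many maps $g_{uv}$ are Borel, and $g_{uv}(G)\vi G$.

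Suppose that $G\vi G'$, with $H/K\cong H'/K'$ as above. Take finite generating lists of the two quotients that correspond under the isomorphism. Lift them to $H$ and $H'$, and append all elements of $K$ and $K'$ respectively. The resulting lists generate $H$ and $H'$, and they give the same marked quotient. Hence $g_{uv}(G)=g_{u'v'}(G')$ for some $u,v,u',v'$.

Fix a countable family of Borel sets that separates points and is closed under complements. For $U$ in this family, consider the map that is equal to $g_{uv}$ on $U$ and to $g_{u'v'}$ outside $U$. Having the same image under this map is a smooth Borel equivalence relation included in $\vi$. By the previous paragraph, these countably many relations cover $\vi$.
\end{proof}

\subsection{Borel invariants are not enough}\label{s:borel}

Shani's $\bb$ invariants $[x*f]$ all come from Borel maps. Ours come from Borel maps once the ordinal $\xi$ of Case~1 is fixed, and a single $\xi$ fits all Cohen generic matrices. The choice of $\xi$ serves to treat the remaining matrices as well. The next result shows that it cannot be removed in ZFC.

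\begin{proposition}
Let $\kappa<\min\{\bb,\covN\}$. Suppose that $h_\alpha$, $\alpha<\kappa$, are Borel maps such that $x\Eo y$ implies $h_\alpha(x)\Ez h_\alpha(y)$. Then there are $\Eo$-inequivalent matrices $x,y$ with $h_\alpha(x)\Ez h_\alpha(y)$ for all $\alpha<\kappa$.
\end{proposition}
\begin{proof}
If $x$ is random over $V$, then $h_\alpha(x)$ differs finitely from each $h_\alpha(x_n)$, so it belongs to the tail model. By Theorem~\ref{tail}\,(iii) and (F3), it is equal to $\varphi(x*f)$ for a ground function $f$ and a ground Borel map $\varphi$. By the countable chain condition, for each $\alpha$ there are countably many pairs $\seq{f,\varphi}$ such that, for almost every $x$, one of them satisfies $h_\alpha(x)=\varphi(x*f)$.

As $\kappa<\bb$, one function $g$ eventually dominates all the functions $f$ that occur here. Write $x=\seq{u,v}$, where $u$ consists of the entries $x(n,m)$ with $m<g(n)$, and $v$ consists of the others.

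Each $x*f$ is determined by $u$ up to finitely many entries. So for almost every $u$, the map $v\mapsto h_\alpha(u,v)$ takes countably many values on a conull set. The class $[h_\alpha(u,v)]$ does not change when finitely many entries of $v$ are altered. By the zero-one law, this class is therefore constant for almost all $v$.

Thus, for each $\alpha$, we have $h_\alpha(u,v)\Ez h_\alpha(u,v')$ for almost every triple $\seq{u,v,v'}$. Also, $\seq{u,v}$ and $\seq{u,v'}$ are $\Eo$-inequivalent for almost every triple. Since $\kappa<\covN$, some triple avoids all the exceptional null sets.
\end{proof}

Adding $\aleph_2$ random reals to a model of Martin's axiom with $2^{\aleph_0}=\aleph_2$ gives $\addM=\aleph_1<\bb=\covN$. In that model the least number of Borel invariants of this kind is $\bb$, which is strictly larger than the optimal length in Theorem~\ref{main}. We do not determine this number in general.

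\end{document}
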